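# Stationary complexes of arbitrarily many domain walls in the resonantly forced Ginzburg-Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** At exact 2:1 resonance, the variational Ginzburg-Landau equation has no stationary complexes of more than two domain walls. We prove that any nonzero detuning $\nu$ removes this restriction: for every forcing amplitude in the range $|\nu|<h<(\nu^2+1/9)^{1/2}$ and every $n\ge2$, there is a stationary complex of exactly $n$ walls. We derive the spacing law for the outer walls and show that the complexes survive weak dispersion and a weak nonlinear frequency shift. Above this range we give an explicit region in which no complexes exist.

## I. INTRODUCTION

In this paper we construct stationary bound states of any number of domain walls in an oscillatory medium forced near twice its natural frequency. The amplitude of the oscillations obeys

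$$\psi_t=\tfrac12(1+i\alpha)\psi_{xx}-(1+i\beta)|\psi|^2\psi+(1+i\nu)\psi-h\psi^*. \tag{1}$$

Here $h>0$ is the strength of the forcing, $\nu$ the detuning, $\alpha$ the dispersion and $\beta$ the nonlinear frequency shift [1]. Our main concern is the case $\alpha=\beta=0$, where stationary solutions satisfy

$$\tfrac12\psi_{xx}-|\psi|^2\psi+(1+i\nu)\psi-h\psi^*=0. \tag{2}$$

We assume $h>|\nu|$ and write

$$\sigma=\sqrt{h^2-\nu^2},\quad A^2=1+\sigma,\quad B^2=\frac{4\sigma}{1+\sigma},\quad c=\frac{|\nu|}{h},\quad \theta=\frac12\arcsin\frac{\nu}{h}.$$

Thus $0<B<2$, and $B<1$ precisely when $\sigma<\frac13$.

The stable backgrounds are $\psi=\pm iAe^{i\theta}$, and $\mathrm{Im}(e^{i\theta}\psi)$ takes opposite signs on them. A *complex of $n$ walls* is a solution that tends to a stable background at each infinity and for which $\mathrm{Im}(e^{i\theta}\psi)$ has exactly $n$ zeros. The Néel wall $iAe^{i\theta}\tanh(Ax)$ has $n=1$ [2]. For $\nu=0$ and $h<\frac13$ it coexists with the Bloch wall [3].

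The case $\nu=0$ is integrable [4]. Barashenkov and Woodford [5] found its Bloch-Néel complexes in closed form and proved that no complex has more than two walls. Integrable analogues with more components have been treated in [6] and, for the focusing nonlinearity, in [7].

Much less is known for $\nu\ne0$, where both first integrals are lost. Barashenkov, Woodford and Zemlyanaya found complexes of two Néel walls numerically and in a variational approximation [8,9]. They also identified $\sigma=\frac13$ as the value at which the force between distant walls changes sign. Pairs of walls near the Ising-Bloch transition were studied with amplitude equations in [10].

Longer complexes are familiar when the tails of the walls oscillate [11], as they do in other regimes of Eq. (1) [12]. The walls of Eq. (2), however, have monotonic tails. In that situation multipulses are known to arise in reversible systems from the unfolding of an orbit flip [13], but that theory is local in the parameters. To our knowledge, there has been no existence proof for any complex of Eq. (2) with $\nu\neq0$ and $n\ge2$.

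Here we prove three statements. None of the existence results requires the detuning to be small.

**(A)** *Let $\nu\ne0$ and $0<\sigma<\frac13$. For every $n\ge2$, Eq. (2) has a complex of exactly $n$ walls. It is even about its centre for even $n$ and odd for odd $n$. The quantity $\nu\,\mathrm{Im}(\psi^*\psi_x)$ is positive to the left of the centre and negative to the right. As $n\to\infty$, any fixed number of outermost walls approach Néel walls, and the distances $d_j/A$ between the $j$-th and $(j+1)$-st walls satisfy, for each fixed $j$,*

$$d_j\to\infty,\qquad d_{j+1}=\Big(1-\frac B2\Big)d_j+\operatorname{artanh}B+o(1). \tag{3}$$

**(B)** *For the same $h,\nu$ and any $n_0$, Eq. (1) has stationary complexes of $2,3,\dots,n_0$ walls whenever $|\alpha|$ and $|\beta|$ are sufficiently small.*

**(C)** *Let $\nu\neq0$ and $\sigma>\frac13$. Among even or odd complexes of Eq. (2) with $\mathrm{Im}(\psi^*\psi_x)\ne0$ away from the centre, the number of walls is bounded. If, moreover, $\sigma\ge1$ or*

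$$\frac{c(1+c)^2}{(1-c)^3}\le\frac38\Big(\frac{3\sigma-1}{4\sigma}\Big)^4, \tag{4}$$

*then every nonconstant bounded solution that tends to a stable background as $x\to-\infty$ is a single Néel wall.*

Equation (2) is also the stationary form of the parametrically driven, damped, defocusing nonlinear Schrödinger equation, with $\nu$ as the damping coefficient [8]. Statements (A) and (C) therefore apply to its dark solitons.

Section II contains the construction and proves (A) and (B). Section III proves (C), and Section IV discusses the results.

## II. BOUND STATES OF $n$ WALLS

### A. Two Schrödinger equations with a common potential

Complex conjugation reverses the sign of $\nu$, so we take $\nu>0$. The real-linear map $\psi\mapsto i\nu\psi-h\psi^*$ has eigenvectors $ie^{i\theta}$ and $e^{-i\theta}$, with eigenvalues $\sigma$ and $-\sigma$. We therefore set

$$\psi=A\big[ie^{i\theta}\eta(Ax)-e^{-i\theta}\xi(Ax)\big]$$

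with $\eta$ and $\xi$ real. This oblique decomposition was used by Bogdan and Charkina for bright solitons [14]. Writing $x$ for $Ax$, we obtain

$$\eta''=V\eta,\qquad \xi''=(V+B^2)\xi, \tag{5}$$

where

$$V=2(r-1),\qquad r=\eta^2+2c\eta\xi+\xi^2,\qquad 0<c<1.$$

The walls are the zeros of $\eta$. The system is invariant under $x\to-x$ and under $(\eta,\xi)\to-(\eta,\xi)$. The backgrounds are its fixed points $\pm P$, where $P$ has coordinates $(\eta,\xi,\eta',\xi')=(1,0,0,0)$.

The Wronskian $W=\eta\xi'-\xi\eta'$ is a positive multiple of $\mathrm{Im}(\psi^*\psi_x)$ and satisfies

$$W'=B^2\eta\xi. \tag{6}$$

We also use

$$\begin{aligned}
E&=\eta'^2+2c\eta'\xi'+\xi'^2-(r-1)^2-B^2\xi(\xi+c\eta),\\
F&=\xi'^2+(2-B^2-r)\xi^2-W^2/B^2,\\
N&=\eta'^2+(2-r)\eta^2+W^2/B^2.
\end{aligned}$$

At $P$ these equal $0$, $0$ and $1$. Differentiation gives

$$E'=-cB^2W,\qquad F'=2c\xi^2W,\qquad N'=-2c\eta^2W. \tag{7}$$

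So the first integrals of the problem with $c=0$ become monotonic on any interval where $W$ keeps its sign.

Our main tool is the family of functions

$$R_\lambda=1-\frac{\eta^2}{\lambda}-\frac{2c\eta\xi}{\lambda-B^2/2}-\frac{\xi^2}{\lambda-B^2},\qquad\lambda>B^2.$$

It is modelled on the squared-eigenfunction formalism of integrable systems [15]. For $c=0$ its zeros in $\lambda$ are the elliptic coordinates that separate the variables. Since $\lambda(\lambda-B^2)<(\lambda-B^2/2)^2$, we have, for $(\eta,\xi)\ne0$,

$$1-R_\lambda\ge(1-c)\Big(\frac{\eta^2}{\lambda}+\frac{\xi^2}{\lambda-B^2}\Big),\qquad
0<\partial_\lambda R_\lambda\le\frac{1+c}{1-c}\,\frac{1-R_\lambda}{\lambda-B^2}. \tag{8}$$

Let $\mathcal L_\lambda f=f'''-4(V+\lambda)f'-2V'f$. If $y_i''=(V+\lambda_i)y_i$ for $i=1,2$, then

$$\mathcal L_\lambda(y_1y_2)=(2\lambda_1+2\lambda_2-4\lambda)(y_1y_2)'+(\lambda_1-\lambda_2)(y_1y_2'-y_1'y_2).$$

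We apply this to $\eta^2$, $\eta\xi$ and $\xi^2$, and note that $\mathcal L_\lambda1=-4r'$. The total derivatives cancel, leaving

$$\mathcal L_\lambda R_\lambda=\kappa_\lambda W,\qquad \kappa_\lambda=\frac{2cB^2}{\lambda-B^2/2}>0.$$

Two consequences follow by differentiation. First,

$$Q_\lambda\equiv R_\lambda'^2-2R_\lambda R_\lambda''+4(V+\lambda)R_\lambda^2
\quad\text{obeys}\quad Q_\lambda'=-2\kappa_\lambda R_\lambda W. \tag{9}$$

Second, for any solution of $y''=(V+\lambda)y$,

$$\Big\{R_\lambda''y^2-2R_\lambda'yy'+2R_\lambda\big[y'^2-(V+\lambda)y^2\big]\Big\}'=\kappa_\lambda Wy^2. \tag{10}$$

### B. The shooting problem

This subsection applies to all $0<B<2$.

The point $P$ is a saddle with eigenvalues $\pm B$ and $\pm2$. Fix a small closed ball $\mathcal U$ about $P$ in which $\eta>0$ and $V+B^2>0$. We use the following standard properties of a saddle [16]. A solution that stays in $\mathcal U$ for all $x\le0$ lies on the local unstable manifold, which is a graph over the $(\eta,\xi)$-plane. A solution that stays in $\mathcal U$ on $[x_1,x_2]$ is within $O(e^{-\gamma(x-x_1)}+e^{-\gamma(x_2-x)})$ of $P$ there, uniformly, for some $\gamma>0$.

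Suppose a solution tends to $P$ as $x\to-\infty$ and has $\xi\not\equiv0$. Then $V$ decays exponentially, and $u=\eta-1$ obeys $u''-4u=4c\xi+O(u^2+\xi^2)$. As $B<2$, it follows that, for some $a\ne0$,

$$\xi\sim ae^{Bx},\qquad \xi'\sim B\xi,\qquad \eta-1=-\frac{4c\,\xi}{4-B^2}+o(\xi)\qquad(x\to-\infty). \tag{11}$$

We fix a small $\varepsilon>0$ and shoot from the points of the local unstable manifold with

$$\eta(0)=1-\varepsilon\cos s,\qquad \xi(0)=\varepsilon\sin s,\qquad0\le s\le\pi.$$

These solutions lie in $\mathcal U$ for $x\le0$. At both endpoints $\xi\equiv0$: for $s=0$, $\eta$ is a translate of $-\tanh x$, and for $s=\pi$, a translate of $-\coth x$. For $0<s<\pi$, Eqs. (5) and (6) show that $\xi$, $\xi'$ and $W$ are positive on $x\le0$.

Let $(-\infty,X(s))$ be the largest interval on which the solution exists and $W>0$. We call $s$ *returning* if $X$ is finite and the solution is regular there, so that $W(X)=0$.

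Introduce continuous Prüfer angles by

$$(\eta,\eta')\propto(\sin\chi,\cos\chi),\qquad(\xi,\xi')\propto(\sin\varphi,\cos\varphi),$$

with positive factors and with $\chi(0),\varphi(0)\in(0,\pi)$. Each angle crosses multiples of $\pi$ only upwards, and so counts the zeros of its function. The difference $D=\chi-\varphi$ starts in $(0,\pi)$, because $W$ has the sign of $\sin D$. It obeys

$$D'=-(1+V)\sin(\chi+\varphi)\sin D+B^2\sin^2\varphi.$$

The last term is positive except at isolated points. Hence $D$ can meet a multiple of $\pi$ only by crossing it upwards, and $D(X)=\pi$ for a returning $s$. It also follows that the returning values form an open set, on which $X(s)$ and

$$\Phi(s)=\varphi(X(s))$$

are continuous.

Suppose now that, for an integer $n\ge2$,

$$\Phi(s)=(n-1)\pi/2. \tag{12}$$

Then $\chi(X)=(n+1)\pi/2$. For even $n$ this means that $\eta'=\xi'=0$ at $X$, and that $\eta$ has $n/2$ earlier zeros. For odd $n$ it means that $\eta=\xi=0$ at $X$, and that $\eta$ has $(n-1)/2$ earlier zeros. By uniqueness, the solution is respectively even or odd about $X$, and $W$ is odd. Thus *every root of Eq. (12) gives a complex of exactly $n$ walls*, with the symmetry and the sign of the phase gradient stated in (A).

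The obstacle to solving Eq. (12) is that trajectories can run off to infinity. Put $r_*=4/(1-c)$. Since $|\xi(\xi+c\eta)|\le r/(1-c)$,

$$r''\ge2Vr+2B^2\xi(\xi+c\eta)\ge2r(2r-2-r_*)>0\qquad\text{for }r\ge r_*.$$

We call $s$ *escaping* if $r>r_*$ at some $x<X$. From then on $r'>0$, and the solution is unbounded. The escaping values form an open set.

All $s$ close to $\pi$ are escaping. Indeed, the trajectory follows the singular solution $s=\pi$ until $r>r_*$. Meanwhile $\eta>0$ and $V+B^2>0$, so $\xi$ and $W$ stay positive.

The next two facts control escape.

**(i)** *If $\xi(x_0)=0$ for some $x_0<X$, then $r<r_*$ on $(x_0,X)$. In particular, $s$ is not escaping.*

Take $x_1\in(x_0,X)$ and consider $-d^2/dx^2+V$ on $(-\infty,x_1)$, with a Dirichlet condition at $x_1$. Its essential spectrum is $[0,\infty)$. The function equal to $\xi$ for $x<x_0$ and to zero for $x>x_0$ has Rayleigh quotient $-B^2$, and it is not an eigenfunction. The lowest eigenvalue $-\lambda$ therefore has $\lambda>B^2$. Also $\lambda\le2$, because $V\ge-2$.

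Substituting the ground state $y$ in Eq. (10) and integrating, we get

$$2R_\lambda(x_1)\,y'(x_1)^2=\kappa_\lambda\int_{-\infty}^{x_1}Wy^2\,dx>0.$$

So $R_\lambda(x_1)>0$. By (8), $\eta^2+\xi^2<2/(1-c)$ at $x_1$, and hence $r(x_1)<r_*$. Q.E.D.

**(ii)** *Every $s\in(0,\pi)$ that is not escaping is returning.*

The solution and its derivatives are bounded on $(-\infty,X)$, so we need only exclude $X=\infty$. In that case $E$ is bounded, and (7) gives $\int W\,dx<\infty$. As $W'$ is bounded, $W\to0$ when $x\to+\infty$.

Consider any solution in the $\omega$-limit set. It has $W\equiv0$, and so $\eta\xi\equiv0$. It has $F>0$, because $F$ increases from zero along the original trajectory. Thus $\xi\not\equiv0$, the zeros of $\xi$ are isolated, and $\eta\equiv0$. Then $\xi$ is a bounded solution of $\xi''=(2\xi^2-2+B^2)\xi$, which forces $\xi^2\le1$.

On the original trajectory we therefore have $N\to0$, and $r\le\frac32$ for all $x$ beyond some $x_0$. There $N\ge\eta^2/2$ and $N>0$, so (7) yields $N'\ge-4cWN$. Hence

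$$N(x)\ge N(x_0)\exp\Big(-4c\int_{x_0}^\infty W\,dx\Big)>0,$$

which contradicts $N\to0$. Q.E.D.

### C. Trajectories close to the Néel wall

For the rest of Section II we assume $B<1$. We write $R$, $Q$ and $\kappa$ for $R_1$, $Q_1$ and $\kappa_1$.

**(iii)** *The number of zeros of $\xi$ on $(-\infty,X(s))$ tends to infinity as $s\to0$.*

On the Néel wall $\eta=-\tanh x$, the second equation in (5) has the independent solutions $Y(x)$ and $Y(-x)$, where

$$Y(x)=e^{Bx}(B-\tanh x),\qquad \eta Y'-Y\eta'=Be^{Bx}(1-B\tanh x). \tag{13}$$

Only multiples of $Y(x)$ are bounded as $x\to-\infty$. For $B<1$, $Y$ has one simple zero, and the Wronskian in (13) is positive everywhere.

Take any sequence $s_k\to0$; we pass to subsequences freely. We say that a *passage* occurs at the points $z_k$ if, for some $a_k>0$ with $a_k\to0$ and one choice of sign,

$$\eta(z_k+x)\to\mp\tanh x,\qquad \xi(z_k+x)/a_k\to\pm Y(x)$$

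in $C^1$ on compact sets, and $X(s_k)-z_k\to+\infty$. Each passage supplies a zero of $\xi$ before $X$. It is therefore enough to show that there is a first passage, and that each passage is followed by another.

*The first passage.* The trajectory converges to the Néel wall $s=0$. The functions $\xi/\xi(0)$ solve a linear equation and lie between $0$ and $1$ on $x\le0$. They therefore converge to a positive multiple of the corresponding translate of $Y$. By (13), $W/\xi(0)$ has a strictly positive limit, so $X\to\infty$.

*A trapping property.* For small $s$,

$$R>0\quad\text{on }[1,X). \tag{14}$$

To see this, write $Q(1)=-2\kappa\int_{-\infty}^1RW\,dx$. Uniformly on $x\le1$, the function $R$ tends to a translate of $\operatorname{sech}^2x$. Thus $\xi(0)^{-1}\int_0^1RW\,dx$ has a positive limit. On $x\le0$ we have $R\ge-o(1)$ and

$$\int_{-\infty}^0W\,dx\le\xi(0)\Big(\sup_{x\le0}\eta+\int_{-\infty}^0|\eta'|\,dx\Big)=O(\xi(0)).$$

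Hence $Q(1)<0$, while $R(1)>0$. By (9), $Q$ continues to decrease as long as $R$ and $W$ are positive. At a first zero of $R$ we would have $Q=R'^2\ge0$. This proves (14).

*The next passage.* Suppose that a passage occurs at $z_k$. Changing the sign of $(\eta,\xi)$ if necessary, we may assume that it leads towards $P$. Take $L$ large and then $k$ large. At $z_k+L$ the trajectory is inside $\mathcal U$, with $\xi$, $\xi'$ and $W$ positive. While it remains in $\mathcal U$, $\xi$ is convex and $W$ increases. It therefore reaches the boundary of $\mathcal U$ at a first point $t_k<X$. Moreover $t_k-z_k\to\infty$, because the limiting wall stays inside $\mathcal U$.

The trajectories shifted by $t_k$ converge to a nonconstant solution that lies in $\mathcal U$ for all $x\le0$. This limit belongs to the unstable manifold. On $x\le0$ it has $\xi\ge0$ and, by (14), $R\ge0$. If its $\xi$ did not vanish identically, (11) would give

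$$R=-\frac{4cB^2}{(4-B^2)(2-B^2)}\,\xi+o(\xi)<0\qquad(x\to-\infty).$$

So the limit has $\xi\equiv0$ and $\eta^2\le1$: it is another Néel wall.

Since $\xi$ increases on $[z_k+L,t_k]$, the argument used for the first passage applies to $\xi(t_k+x)/\xi(t_k)$. This function converges to a positive multiple of a translate of $Y$, and $X-t_k\to\infty$. We have obtained the next passage. Q.E.D.

### D. The complexes and their structure

Let $s_*$ be the infimum of the escaping values. By (i) and (iii), $s_*>0$. Also $s_*<\pi$, and $s_*$ is not escaping because the escaping set is open. By (ii), all of $(0,s_*]$ is returning. The returning set is open, so we can choose an escaping value $s_+>s_*$ such that all of $(0,s_+]$ is returning.

For $s=s_+$, statement (i) shows that $\xi>0$ on $(-\infty,X)$. At $X$ we have $W=0$ and $r'>0$, whence

$$(\eta',\xi')=\frac{r'}{2r}\,(\eta,\xi).$$

Therefore $\xi(X)$ and $\xi'(X)$ are positive, and $\Phi(s_+)<\pi/2$. On the other hand, (iii) gives $\Phi(s)\to\infty$ as $s\to0$. Since $\Phi$ is continuous on $(0,s_+]$, *Eq. (12) has a root $s_n$ for every $n\ge2$.*

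Continuity also implies that $s_n\to0$ as $n\to\infty$. The outer walls of the complex are then the successive passages of Section II C, and so they approach Néel walls with diverging separations. It remains to derive the spacing law (3).

Place two consecutive passages at $x=0$ and $x=d$, with $\eta>0$ between them. Denote their amplitudes by $a$ and $\tilde a$. In the rest of this subsection, $o(1)$ refers to the limit in which first $n\to\infty$ and then $L\to\infty$. On $J=[L,d-L]$, the saddle estimate shows that $V$ and $p=1-\eta$ are $o(1)$, both uniformly and in $L^1(J)$.

We use an elementary fact. Let $f''=(g^2+q)f$, where $g>0$ is constant and $\int_J|q|\,dx=o(1)$. If $f'/f=g+o(1)$ at $x=L$, then the same holds throughout $J$, and

$$f(x)=f(L)e^{g(x-L)}\,[1+o(1)].$$

This follows because $w=f'/f-g$ obeys $w'=q-(2g+w)w$, so that $\sup_J|w|$ and $\int_J|w|\,dx$ are $o(1)$.

Applied to $\xi$, this fact gives $\xi=a(1-B)e^{Bx}[1+o(1)]$ on $J$. Matching to $\tilde aY(x-d)$ at $x=d-L$, we find

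$$\tilde a=\frac{1-B}{1+B}\,ae^{Bd}\,[1+o(1)]. \tag{15}$$

The same estimate on the earlier gaps and on the initial tail gives $\xi=O(ae^{Bx})$ for all $x\le d-L$.

Next, $p$ satisfies $p''=[4+O(p)]p+O(ae^{Bx})$ on $J$. The homogeneous equation has solutions $e^{\pm2x}[1+o(1)]$. Since $B<2$, variation of constants gives a particular solution which is $O(ae^{Bx})$, together with its derivative. Both end values of $p$ equal $2e^{-2L}[1+o(1)]$, and so

$$p=[2+o(1)]e^{-2x}+[2+o(1)]e^{2(x-d)}+O(ae^{Bx}), \tag{16}$$

with the corresponding formula for $p'$.

We now evaluate $H=\eta'^2-(1-\eta^2)^2$ at $x=d/2$ in two ways. By (15), $a^2e^{Bd}=O(a\tilde a)=o(a)$. Hence (16) gives

$$H(d/2)=-64e^{-2d}[1+o(1)]+o(a).$$

Alternatively, we can integrate $H'=4\eta\eta'\xi(2c\eta+\xi)$ from $-\infty$. By (16), the interval $[L,d/2]$ contributes $O(ae^{-(2-B)L}+a\tilde a)=o(a)$. By dominated convergence, the half-line $x\le L$ contributes $-Ka[1+o(1)]$, where

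$$K=8c\int_{-\infty}^\infty Y\tanh^2x\,\operatorname{sech}^2x\,dx=cB^3\int_{-\infty}^\infty e^{Bx}\operatorname{sech}^2x\,dx>0.$$

(The second form follows on integrating by parts and using $(\operatorname{sech}^2x)''=4\operatorname{sech}^2x-6\operatorname{sech}^4x$.) Consequently,

$$64e^{-2d}=Ka\,[1+o(1)].$$

We write this relation for two consecutive gaps and use (15). The result is

$$e^{-2(d_{j+1}-d_j)}=\frac{1-B}{1+B}\,e^{Bd_j}\,[1+o(1)],$$

which is Eq. (3). This completes the proof of (A).

A long complex thus has a definite shape. Its phase winds in one direction up to the centre and unwinds beyond it. Its outer walls are almost of the Néel type, and to leading order the gaps between them grow outwards by the factor $2/(2-B)$.

### E. Other nonvariational terms

To prove (B), we keep the same linear coordinates $(\eta,\xi)$. The stationary form of Eq. (1) is then a second-order system that depends smoothly on $\alpha$ and $\beta$ and has both symmetries of (5). The saddle, its local unstable manifold and the arc of initial conditions vary continuously with $\alpha$ and $\beta$.

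Fix $n$ and choose $s_-\in(0,s_+)$ with $\Phi(s_-)>(n-1)\pi/2$. Consider the curvilinear rectangle

$$s_-\le s\le s_+,\qquad|x-X(s)|\le\tau,$$

where $X$ is the unperturbed function and $\tau>0$ is small. For $\alpha=\beta=0$, the function $D-\pi$ has strictly opposite signs on the sides $x=X(s)\pm\tau$. The function $\varphi-(n-1)\pi/2$ has strictly opposite signs on the sides $s=s_\pm$.

The vectors $(\eta,\eta')$ and $(\xi,\xi')$ do not vanish on the compact set $s_-\le s\le s_+$, $0\le x\le X(s)+\tau$. Both angles therefore remain defined for small $\alpha$ and $\beta$, and the sign conditions persist.

By the Poincaré-Miranda theorem [17], two continuous functions with these sign conditions have a common zero in the rectangle. At that point $\psi_x=0$ for even $n$, and $\psi=0$ for odd $n$, so reflection produces a complex. It has exactly $n$ walls, because $\chi'=1$ at every zero of $\eta$ and $\chi$ still counts these zeros. Taking $\alpha$ and $\beta$ small enough for each $n\le n_0$ proves (B). Q.E.D.

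No smallness is needed when $\alpha=\beta$ and $1+\alpha\nu>0$. Division by $1+i\alpha$, a rescaling and a phase shift then give Eq. (2), with detuning $(\nu-\alpha)/(1+\alpha\nu)$ and forcing $h\sqrt{1+\alpha^2}/(1+\alpha\nu)$.

## III. SHARPNESS OF THE THRESHOLD

We now take $B>1$ and prove (C).

Consider first an even or odd complex with $W\ne0$ away from its centre. We may assume that it leaves $P$. If $W<0$ on the left, then (7) gives $F<0$ and $N>1$ at the centre. This is impossible for an odd complex, where $F=\xi'^2$. For an even one, (6) requires $\eta\xi\ge0$ at the centre, so $r\ge\eta^2$ and $N=(2-r)\eta^2\le1$, again a contradiction.

Thus $W>0$ on the left. Up to a translation, the complex is one of the trajectories of Section II B, with $s$ not escaping and $n=1+2\Phi(s)/\pi$. The values of $s$ that are not escaping form a closed subset of $(0,\pi)$ which avoids a neighbourhood of $\pi$. By (ii), $\Phi$ is continuous on this set, so it could be unbounded only as $s\to0$.

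In that limit $W/\xi(0)$ tends to a positive multiple of a translate of the Wronskian in (13). For $B>1$ this function changes sign, at $\tanh x=1/B$. Hence $X(s)$ and $\Phi(s)$ stay bounded, and so does $n$.

We turn to the second part of (C), where no symmetry is assumed. Let a bounded solution tend to $P$ as $x\to-\infty$. If $\xi\equiv0$, it is a constant or a Néel wall. If $\sigma\ge1$, then $V+B^2\ge0$, so $\xi^2$ is convex and bounded, and therefore $\xi\equiv0$. It remains to show that $\xi\not\equiv0$ contradicts (4).

By (8) and (11), for large negative $x$ the equation $R_\lambda(x)=0$ has a unique root $\lambda=\mu(x)>B^2$. Define

$$\Omega(x)=-\partial_xR_\lambda(x)\big|_{\lambda=\mu(x)},\qquad b=B-\frac1B,\qquad \ell=\frac b2\,\frac{1-c}{1+c}.$$

For each fixed $\lambda>B^2$ we have $R_\lambda(-\infty)=1-1/\lambda>0$. Therefore, as $x\to-\infty$,

$$\mu\to B^2,\qquad \frac{\xi^2}{\mu-B^2}\to1-\frac1{B^2},\qquad\Omega\to2b.$$

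As long as $\Omega\ge b$, the root continues smoothly and, by (8),

$$\mu'=\frac{\Omega}{\partial_\lambda R_\lambda}\ge2\ell(\mu-B^2).$$

On a bounded solution $\mu$ is bounded, so there is a first point $x_1$ where $\Omega=b$.

Fix $\lambda=\mu(x_1)$. For $x\le x_1$ we have $0\le R_\lambda\le1$ and $\mu-B^2\le(\lambda-B^2)e^{2\ell(x-x_1)}$. The first inequality in (8), applied at the root $\mu(x)$, gives

$$|\eta\xi|\le\frac{\sqrt{\mu(\mu-B^2)}}{2(1-c)}\le\frac{\lambda-B^2/2}{2(1-c)}\,e^{\ell(x-x_1)}.$$

Integrating (6) twice, we obtain

$$2\kappa_\lambda\int_{-\infty}^{x_1}|W|\,dx\le\frac{2cB^4}{(1-c)\ell^2}.$$

Now $Q_\lambda(x_1)=b^2$, whereas $Q_\lambda(-\infty)=4(\lambda-1)^2/\lambda>4b^2$. Equation (9) therefore requires

$$3b^2<\frac{8cB^4(1+c)^2}{(1-c)^3\,b^2}.$$

Since $b/B=(3\sigma-1)/(4\sigma)$, this contradicts (4). Q.E.D.

## IV. CONCLUDING REMARKS

We have shown that the two-wall limit of Ref. [5] depends on the resonance being exact. For $h<\frac13$, an arbitrarily small detuning produces complexes with every number of walls. By (B), every neighbourhood of such a variational point in the parameter space of Eq. (1) contains open sets with complexes of any prescribed length. For $h>\frac13$, by contrast, the absence of complexes persists under detuning, at least throughout the region (4).

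The walls are bound without any oscillation of their tails. For $c\ne0$, the first wall makes $Q$ negative and traps the trajectory in the ellipse $R>0$ for as long as $W>0$. The only branch of the unstable manifold that starts inside this ellipse is the Néel wall, so one wall is followed by another. For $c=0$ this selection is absent, since $Q$ vanishes identically on the unstable manifold.

Several questions remain open. We have not obtained closed-form expressions for the complexes, nor shown that there is only one for each $n$. For $\frac13<\sigma<1$ outside the region (4), our bound covers only symmetric complexes with a monotonic phase on each side, and the borderline $\sigma=\frac13$ is not treated. Finally, we have not studied stability, which has to be examined separately for the Ginzburg-Landau and the nonlinear Schrödinger dynamics.
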